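\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wick}[1]{\,{:}#1{:}\,}
\begin{document}

\title{Borel summation of the loop expansion of the sine-Gordon field. The
massive case\thanks{\textbf{Keywords:} sine-Gordon model, Schwinger model, loop
expansion, Mayer expansion, Borel summation, deformation formula;
\textbf{A.M.S. subject classification:} 81T08, 81T15, 40G10, 82B21}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi$ be the massive Euclidean field on $\R^2$ with interaction
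$\lambda\beta^{-2}\cos(\beta\phi+\theta)$, with no volume or ultraviolet
cut-off. We prove that its loop expansion is Borel summable for small
$\lambda$, and that the Borel sum gives the Schwinger functions for
$\beta^2<6\pi$. This range contains the massive Schwinger model. For
$\theta=0$ and $\lambda\to0^-$, we show that the first singularity in the Borel
plane lies at $-(8\pi+o(1))\log(1/|\lambda|)$.
\end{abstract}

\section{Introduction}

Let $\lambda,\theta\in\R$ and $\beta>0$. The massive sine-Gordon field is the
random distribution $\phi$ on $\R^2$ with formal action
\begin{equation}\label{action}
\int_{\R^2}\Bigl(\frac12|\nabla\phi|^2+\frac12\phi^2
-\frac{\lambda}{\beta^2}\wick{\cos(\beta\phi+\theta)}\Bigr)dx .
\end{equation}
The mass is $1$; for a mass $m$, replace $\lambda$ by $\lambda/m^2$. Put
$t:=\beta^2$. The substitution $\phi\to\phi/\beta$ shows that $t$ plays the role
of Planck's constant. Let $S_k$ be the truncated $k$-point Schwinger function
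and let $G_k:=\beta^{2-k}S_k$. Perturbation theory attaches to $G_k$ the formal
series
\begin{equation}\label{loop}
a_0+a_1t+a_2t^2+\cdots,
\end{equation}
where $a_L$ is the sum of the connected Feynman graphs with $L$ loops. Changing
the sign of $t$ turns the cosine into a hyperbolic cosine, and Dyson's argument
[Dy] suggests that (\ref{loop}) diverges. The problem we consider is whether
this series nevertheless determines the field.

For other models, constructive field theory has answered this question by
Borel summation. This is the case for $\phi^4_2$ [E-M-S], $\phi^4_3$ [M-S], the
Yukawa model [Re] and the Gross-Neveu model [F-M-R-S]. All these interactions
are polynomial. For $\phi^4$, one makes the coupling complex in the functional
integral, and the real part of the potential stays bounded below. This is
impossible for (\ref{action}): if $\beta$ is not real, the interaction grows
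exponentially with $\phi$ and its exponential is not integrable.

For real $\beta$, the model is well understood. It was constructed for
$\beta^2<4\pi$ by Fr\"ohlich [Fr], and the convergence of the expansion in
$\lambda$ was studied in [F-S, Be, B-K]. For $\beta^2\geqslant4\pi$ the vacuum
energy diverges and further arguments are needed; see [B-G-N, B-K], then
[B-B, B-W, G-M] for $\beta^2<6\pi$, and [D-H] for $\beta^2<8\pi$ in finite
volume. In these works $\beta$ is fixed. We know of no result on the
summability of (\ref{loop}). The nearest one is due to Wagner [Wa], who summed
the high temperature expansion of a classical gas with a stable, bounded and
integrable pair potential. The gas attached to (\ref{action}) has a potential
which is neither bounded nor stable, and its activity $\lambda/2t$ tends to
infinity as $t\to0$.

We shall prove the formula
\begin{equation}\label{laplace}
G_k(t)=\int_0^{+\infty}\Bigl(\sum_{L\geqslant0}\frac{a_L}{L!}\tau^L\Bigr)
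e^{-\tau/t}\frac{d\tau}{t}\qquad(0<t<T)
\end{equation}
for every $T<6\pi$ and $|\lambda|<\lambda_0(T)$. Here the sum over $L$ is
continued analytically to the interior of a parabola. The integral still
converges beyond the threshold $4\pi$, so (\ref{laplace}) applies to
two-dimensional quantum electrodynamics in its bosonic form. If the activity is
kept fixed instead of $\lambda$, Borel summability holds whatever its size. We
also prove that (\ref{loop}) does diverge, and that our parabola is
asymptotically the best possible.

The idea comes from Harg\'e's work on the heat kernel [Ha1]. He writes the
potential as the Fourier transform of a measure and performs the Gaussian
integration exactly. In the resulting deformation formula, the term of order
$n$ depends on the small parameter through $\exp(-t\,\Omega\cdot\xi\otimes\xi)$,
where $\Omega$ is an $n\times n$ covariance matrix. The positivity of $\Omega$
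controls this factor for $\re t\geqslant0$. The bound
$\Omega\leqslant \mathrm{const}\cdot n$ then controls the Borel transform on
parabolic domains. In [Ha2], he treats the semi-classical expansion of a
quantum mechanical partition function by related methods.

The cosine is the Fourier transform of two point masses, so the same formula is
available for (\ref{action}). But the diagonal of $\Omega$ is now infinite, and
so is the volume. We therefore use the two properties of $\Omega$ scale by
scale, inside an identity of Brydges and Kennedy [B-K]. Our treatment of
clusters of two and three charges adapts to complex $t$ the arguments of
[B-K, B-B]. The outcome is that the coefficient of $\lambda^n$ is analytic, with
a geometric bound, for $|t|<6\pi$ and $\re t>-8\pi/n$. The divergence is
obtained by counting graphs of the same sign, as in [Ja].

Three questions are not settled here: the massless model, large values of
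$\lambda$ in (\ref{laplace}), and the range $6\pi\leqslant\beta^2<8\pi$.

Section 2 contains the definitions and Section 3 the statements. Sections 4.1
and 4.2 establish the estimates, from which the theorems are deduced in Sections
4.3 and 4.4. The Appendix interprets the constant $8\pi$.

\section{Preliminaries}

For $T,\kappa>0$, we use the half-disk, the Nevanlinna disk and the parabolic
domain
\[
D_T^+:=\{|t|<T,\ \re t>0\},\qquad
\tilde D_T:=\{\re(1/t)>1/T\},\qquad
P_\kappa:=\{(\im\tau^{1/2})^2<\kappa\}.
\]
Note that $2(\im\tau^{1/2})^2=|\tau|-\re\tau$. Hence $P_\kappa$ contains the
disk $|\tau|<\kappa$ and the positive axis, and its vertex is $-\kappa$.

\begin{definition}\label{defB}
An analytic function $F$ on $D_T^+$ satisfies $\mathcal B_{\kappa,T}$, with
coefficients $a_0,a_1,\ldots$, if the following holds.
\begin{enumerate}
\item For $\kappa'<\kappa$ and $T'<T$, there is $K$ such that
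\[
\Bigl|F(t)-\sum_{L<r}a_Lt^L\Bigr|\leqslant K\,r!\,(|t|/\kappa')^r
\qquad(r\geqslant0,\ t\in D^+_{T'}).
\]
\item The Borel transform $\hat F(\tau):=\sum_La_L\tau^L/L!$ continues
analytically to $P_\kappa$, and $e^{-|\tau|/T}\hat F(\tau)$ is bounded on
$P_{\kappa'}$ for every $\kappa'<\kappa$.
\item $F(t)=\int_0^{+\infty}\hat F(\tau)e^{-\tau/t}d\tau/t$ for
$t\in\tilde D_T$.
\end{enumerate}
\end{definition}

The first condition contains the hypothesis of the theorem of Nevanlinna and
Sokal [So]. Thus $\mathcal B_{\kappa,T}$ is stronger than Borel summability in
the usual sense. We shall check the three conditions directly.

We now define the model. For $x\in\R^2$ and $0\leqslant r\leqslant s\leqslant\infty$, let
\[
p_s(x):=\frac{e^{-x^2/4s}}{4\pi s},\qquad
C_{r,s}(x):=\int_r^se^{-v}p_v(x)\,dv,\qquad g(s):=1-e^{-s}.
\]
The function $C:=C_{0,\infty}$ is the kernel of $(1-\Delta)^{-1}$. It is
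positive and radially decreasing, it decays faster than $e^{-|x|/2}$, and
$C(x)=\frac1{2\pi}\log\frac1{|x|}+O(1)$ near $0$.

Let $\varepsilon>0$ and let $\Lambda$ be a square centred at $0$. Let $\mathbb E$
be the expectation for the centred Gaussian field $\phi$ with covariance
$C_\varepsilon:=C_{\varepsilon,\infty}$. Put
\[
\mathcal V(\psi):=\frac\lambda t\,e^{tC_\varepsilon(0)/2}
\int_\Lambda\cos(\beta\phi+\theta+\psi)\,dx .
\]
Fix $k\geqslant1$ and real Schwartz functions $f_1,\ldots,f_k$. We denote by
$G_k^{\varepsilon,\Lambda}(t)$ the product of $\beta^{2-k}$ and the joint
cumulant of $\phi(f_1),\ldots,\phi(f_k)$ for the normalized weight
$e^{\mathcal V(0)}$. For $k=0$, we use the pressure
$G_0^{\varepsilon,\Lambda}(t):=t|\Lambda|^{-1}\log\mathbb Ee^{\mathcal V(0)}$.

A multigraph $\Gamma$ on $\{1,\ldots,n\}$ is given by the numbers $m_{ij}$ of
lines joining $i$ to $j\neq i$. Let $\omega(\Gamma):=\prod_{i<j}1/m_{ij}!$. The
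Feynman rules of (\ref{action}) give
\begin{equation}\label{aL}
a_L=\delta_{k,2}\,\delta_{L,0}\langle f_1,C*f_2\rangle
+\sum_{n\geqslant1}\lambda^nb_{n,L},
\end{equation}
\begin{equation}\label{bnL}
b_{n,L}:=\frac1{n!}\sum_{\Gamma,e}\omega(\Gamma)\prod_{j=1}^n\cos^{(d_j)}(\theta)
\int\prod_{i<j}C(x_i-x_j)^{m_{ij}}\prod_{l=1}^k(C*f_l)(x_{e(l)})\,dx .
\end{equation}
Here $\Gamma$ runs over the connected multigraphs with $n-1+L$ lines, and the
map $e:\{1,\ldots,k\}\to\{1,\ldots,n\}$ attaches the external legs. The integer
$d_j$ is the number of lines and legs at $j$. If $k=0$, the point $x_1$ is fixed
at $0$. The convergence of (\ref{aL}) is part of our statements.

\section{Main results}

Our first theorem concerns the loop expansion itself.

\begin{theorem}\label{main}
Let $0<T<6\pi$ and $0<\delta<8\pi$. There exists $\lambda_0>0$, depending only
on $T$ and $\delta$, with the following property. Let $0<|\lambda|<\lambda_0$,
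$\theta\in\R$ and $k\geqslant1$.
\begin{itemize}
\item For $0<t<T$, $G_k^{\varepsilon,\Lambda}(t)$ has a limit $G_k(t)$ as
$\varepsilon\to0$ and $\Lambda\uparrow\R^2$.
\item $G_k$ extends analytically to $D_T^+$ and satisfies
$\mathcal B_{\kappa,T}$, with the coefficients (\ref{aL}) and
\[
\kappa=\delta\log(\lambda_0/|\lambda|).
\]
\end{itemize}
If $T<4\pi$, the same is true for $k=0$.
\end{theorem}

\begin{remark}
For $T=2\pi$ and $\delta=4\pi$, the proof gives $\lambda_0=1/8$. The restriction
for $k=0$ cannot be removed. Indeed, the coefficient of $\lambda^2$ in the
pressure contains $\frac1{4t}\int(e^{tC}-1)dx$, which blows up as
$t\uparrow4\pi$, while all the other terms stay bounded.
\end{remark}

For $\beta^2=4\pi$, (\ref{action}) is the bosonic form of the massive Schwinger
model [C-J-S, F-S], and we take this form as the definition of that model. The
field $\phi$ is then proportional to the electric field, and $\lambda$ to the
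ratio of the fermion mass to the charge.

\begin{corollary}\label{qed}
For small $|\lambda|$ and every $\theta$, the Schwinger functions of the massive
Schwinger model are determined by the graphs (\ref{bnL}). For $k\geqslant1$,
\[
S_k=(4\pi)^{k/2-2}\int_0^{+\infty}\hat G_k(\tau)e^{-\tau/4\pi}d\tau .
\]
\end{corollary}

The interaction is often written $z\wick{\cos(\beta\phi+\theta)}$, with $z$
independent of $\beta$. The expansion in $\beta^2$ is then a rearrangement of
(\ref{loop}), and $z$ need not be small.

\begin{theorem}\label{activity}
Let $z\in\R\setminus\{0\}$ and put $\lambda=zt$. Let $T,\delta,\lambda_0,k$ be
as in Theorem \ref{main}, and let $0<T_1\leqslant T$ satisfy
$|z|T_1<\lambda_0$. Then $G_k$ satisfies $\mathcal B_{\kappa,T_1}$ with
$\kappa=\delta\log(\lambda_0/|z|T_1)$. Its Borel transform is entire.
\end{theorem}

The last theorem describes the large orders. We denote by
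$\rho(\lambda)\in\,]0,+\infty]$ the radius of convergence of
$\sum a_L\tau^L/L!$.

\begin{theorem}\label{large}
Let $\theta=0$, let $k\geqslant0$ be even, and let $f_1,\ldots,f_k$ be
non-negative and not identically zero. Let $\lambda_0$ be as in Theorem
\ref{main}.
\begin{enumerate}
\item If $-\lambda_0<\lambda<0$, then $\rho(\lambda)$ is finite and
$\hat G_k$ is singular at $-\rho(\lambda)$. Moreover
\[
\lim_{\lambda\to0^-}\frac{\rho(\lambda)}{\log(1/|\lambda|)}=8\pi .
\]
\item $\rho(\lambda)$ is finite for almost every $\lambda\in\,]0,\lambda_0[$.
\item If $z>0$, the series in $t$ of Theorem \ref{activity} has radius of
convergence zero.
\end{enumerate}
\end{theorem}

\begin{remark}
When $\rho(\lambda)$ is finite, (\ref{loop}) diverges and the factor $r!$ in
Definition \ref{defB} is of the correct order. By the first assertion, Theorem
\ref{main} is false for $\delta>8\pi$.
\end{remark}

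\section{Proof of the theorems}

We fix $T<6\pi$ and $\delta<8\pi$. The letter $K$ denotes constants which do not
depend on $\varepsilon,\Lambda,n,t$ or on the scales $r,s$.

\subsection{The deformation matrix}

A configuration is a finite set $I$ of labels $i$, each carrying a point
$x_i\in\R^2$ and a charge $\sigma_i=\pm1$. Its deformation matrix between the
scales $r$ and $s$ is $\Omega_{r,s}:=(C_{r,s}(x_i-x_j))_{i,j\in I}$. For
disjoint configurations $J,J'$, and $y\in\R^2$, put
\begin{gather*}
Q_{r,s}(I):=\frac12\,\sigma\cdot\Omega_{r,s}\sigma,\qquad
h_s^I(y):=\sum_{i\in I}\sigma_ip_{s/2}(y-x_i),\\
c_s(J,J'):=e^{-s}\sum_{i\in J,\,j\in J'}\sigma_i\sigma_jp_s(x_i-x_j).
\end{gather*}

\begin{lemma}\label{matrix}
Let $0<r\leqslant s\leqslant\infty$. Then
\begin{gather}
Q_{r,s}(I)\geqslant0,\label{pos}\\
0\leqslant C_{r,s}(x)\leqslant C_{r,s}(0)
\leqslant\frac1{4\pi}\log\frac{g(s)}{g(r)},\label{upper}\\
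Q_{r,s}(I)\geqslant\frac12C_{r,s}(0)-\frac{\log4}{4\pi}\quad\text{if }|I|=3.
\label{three}
\end{gather}
\end{lemma}

\begin{proof}
Since $p_v=p_{v/2}*p_{v/2}$, we have
$Q_{r,s}(I)=\frac12\int_r^se^{-v}\|h_v^I\|_2^2\,dv$, which gives (\ref{pos}).
Since $g(v)\leqslant v$, we have $e^{-v}p_v(0)\leqslant g'(v)/4\pi g(v)$, which
gives (\ref{upper}).

If the three charges are equal, (\ref{three}) is clear. Otherwise we may assume
$\sigma_1=\sigma_2=-\sigma_3$ and $|x_2-x_3|\leqslant|x_1-x_3|$. Then
$|x_1-x_2|\leqslant2|x_1-x_3|$. By Frullani's integral,
\[
C_{r,s}(x)-C_{r,s}(2x)\leqslant\int_0^\infty(p_v(x)-p_v(2x))\,dv
\leqslant\frac{\log4}{4\pi}.
\]
As $C_{r,s}$ is radially decreasing, it follows that
$C_{r,s}(x_1-x_2)-C_{r,s}(x_1-x_3)\geqslant-\frac{\log4}{4\pi}$. The remaining
part of $Q_{r,s}(I)$ is
$\frac32C_{r,s}(0)-C_{r,s}(x_2-x_3)\geqslant\frac12C_{r,s}(0)$.
\end{proof}

\begin{lemma}\label{integrals}
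Let $J'+y$ denote the configuration $J'$ translated by $y$. Then
\begin{equation}\label{young}
\int_{\R^2}|c_s(J,J'+y)|\,dy\leqslant e^{-s}\|h_s^J\|_1\|h_s^{J'}\|_1 .
\end{equation}
We have $\|h_s^J\|_1\leqslant|J|$. If $J=\{1,2\}$ and $\sigma_1=-\sigma_2$, then
$\|h_s^J\|_1\leqslant s^{-1/2}|x_1-x_2|$. Finally,
\begin{equation}\label{dipole}
\int C_{0,s}\,dx=g(s),\qquad
\int|x|\,C_{0,s}e^{TC_{0,s}}dx\leqslant Kg(s)^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $c_s(J,J'+y)=e^{-s}\int h_s^J(v)h_s^{J'}(v-y)\,dv$, whence
(\ref{young}). The bounds on $\|h_s^J\|_1$ follow from $\|p_{s/2}\|_1=1$ and
$\|\partial_1p_{s/2}\|_1=(2/\pi s)^{1/2}$. The equality in (\ref{dipole}) is
immediate.

The function $|x|Ce^{TC}$ is integrable because $T/2\pi<3$. This proves the
inequality for $s\geqslant1$. Let $s\leqslant1$ and
$\tilde C:=\int_0^1p_v\,dv$. Then $C_{0,s}(x)\leqslant\tilde C(x/\sqrt s)$, and
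$\tilde C\leqslant\min(eC,\,C+\frac1{4\pi})$. The integral is therefore at most
$Ks^{3/2}$, and $s\leqslant2g(s)$.
\end{proof}

\subsection{The deformation formula}

Let $t\in\C$ and $\varepsilon\leqslant s\leqslant\infty$. Put
$\zeta_s:=\exp(tC_{s,\infty}(0)/2)$ and
\begin{equation}\label{ursell}
u_s(I):=\zeta_s^{|I|}\,t^{1-|I|}\sum_{\Gamma}\prod_{\{i,j\}\in\Gamma}
\bigl(e^{-t\sigma_i\sigma_jC_{\varepsilon,s}(x_i-x_j)}-1\bigr),
\end{equation}
where $\Gamma$ runs over the connected simple graphs on $I$. Such a graph has at
least $|I|-1$ lines, so $u_s(I)$ is entire in $t$. If $|I|=1$, then
$u_s(I)=\zeta_s$. The following identity is due to Brydges and Kennedy [B-K].
When it is iterated, $t$ appears only in the factors $\zeta$ and $e^{-tQ}$, as
in the deformation formula of [Ha1].

\begin{proposition}\label{flow}
If $|I|\geqslant2$, then
\begin{equation}\label{duhamel}
u_s(I)=-\frac12\int_\varepsilon^se^{-tQ_{r,s}(I)}
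\sum_{(J,J')}c_r(J,J')\,u_r(J)\,u_r(J')\,dr,
\end{equation}
the sum being over the ordered partitions of $I$ into two non-empty sets.
\end{proposition}

\begin{proof}
Let $F_{ij}$ be the factor of the line $\{i,j\}$ in (\ref{ursell}). Then
\[
\partial_sF_{ij}=-t\sigma_i\sigma_je^{-s}p_s(x_i-x_j)(F_{ij}+1).
\]
Fix $\{i,j\}$ and sum over the connected graphs containing this line. The term
$F_{ij}$ restores these graphs. The term $1$ removes the line. It produces the
connected graphs which do not contain $\{i,j\}$, and the graphs with two
components, one containing $i$ and the other $j$. Adding the derivative of
$\zeta_s^{|I|}$, we obtain
\[
\partial_su_s(I)=-t\,\bigl(\partial_sQ_{\varepsilon,s}(I)\bigr)u_s(I)
-\frac12\sum_{(J,J')}c_s(J,J')u_s(J)u_s(J').
\]
Since $u_\varepsilon(I)=0$, this gives (\ref{duhamel}).
\end{proof}

For $I=\{1,\ldots,j\}$ and $x_1=0$, define
\begin{gather*}
N_j(s):=\sum_\sigma\int|u_s(I)|\,dx_2\cdots dx_j,\\
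M_j(s):=\sum_\sigma\int|u_s(I)|\,\|h_s^I\|_1\,dx_2\cdots dx_j .
\end{gather*}
Then $M_1(s)=2|\zeta_s|$ and $M_j\leqslant jN_j$. The coefficient of $\lambda^n$
will be studied on the convex domain
\[
\mathcal D_n:=\{t\in\C:\ |t|<T,\ \re t>-\delta/n\}.
\]

\begin{proposition}\label{bound}
There exist $K,\lambda_0>0$ such that, for every $\varepsilon>0$, $n\geqslant1$
and $t\in\mathcal D_n$,
\begin{equation}\label{geom}
N_n(\infty)\leqslant K\,n!\,(2/\lambda_0)^n,
\end{equation}
except possibly if $n=2$ and $\re t\geqslant0$. In that case, with $x=x_1-x_2$
and for $\varepsilon\leqslant s\leqslant\infty$,
\begin{equation}\label{pair}
|u_s(\{1,2\})|\leqslant|\zeta_s|^2C_{0,s}(x)\times
\begin{cases}1&\text{if }\sigma_1=\sigma_2,\\
e^{TC_{0,s}(x)}&\text{if }\sigma_1=-\sigma_2.\end{cases}
\end{equation}
If $T<4\pi$, there is no exception to (\ref{geom}).
\end{proposition}

\begin{proof}
The case $n=1$ is trivial. Suppose that $|e^{-tQ_{r,s}(I)}|\leqslant\chi_j(r,s)$
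for all configurations with $j\geqslant2$ points. Insert this in
(\ref{duhamel}). For each partition, integrate first over the translations of
$J'$ and use (\ref{young}). As $e^{-r}=g'(r)$, we get
\begin{equation}\label{rec}
\frac{N_j(s)}{j!}\leqslant\frac12\int_\varepsilon^s\chi_j(r,s)
\sum_{i=1}^{j-1}\frac{M_i(r)}{i!}\,\frac{M_{j-i}(r)}{(j-i)!}\,g'(r)\,dr .
\end{equation}

We shall use the following remark twice. Let $\gamma\geqslant1$ and $D>0$. For a
non-negative sequence $(m_j)$, put $m_j':=\gamma\sum_{i=1}^{j-1}m_im_{j-i}$.
Assume that $\gamma m_j\leqslant D^j$ for $j<j_0$, and that $m_j\leqslant m_j'$
for $j_0\leqslant j\leqslant n$. Comparison with the recursion for the Catalan
numbers gives $\gamma m_j\leqslant\mathrm{Cat}_{j-1}D^j$ for $j\leqslant n$, and
\begin{equation}\label{catalan}
m_j'\leqslant(4D)^j\qquad(j_0\leqslant j\leqslant n).
\end{equation}

\emph{The case $-\delta/n<\re t<0$.} Put $\alpha:=\delta/8\pi<1$, and let
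$2\leqslant j=|I|\leqslant n$. The diagonal of $\Omega_{r,s}$ contributes
$(\zeta_s/\zeta_r)^j$ to $e^{-tQ_{r,s}(I)}$. We bound the $j(j-1)/2$ other terms
by (\ref{upper}). Since $j|\re t|\leqslant\delta$, we may take
\[
\chi_j(r,s)=|\zeta_s/\zeta_r|^j\,\bigl(g(s)/g(r)\bigr)^{\alpha(j-1)} .
\]
Let $m_j$ be the supremum over $s$ of $M_j(s)\,|\zeta_s|^{-j}g(s)^{1-j}/j!$, so
that $m_1=2$. By (\ref{rec}),
\[
\frac{N_j(s)}{j!}\leqslant\frac{|\zeta_s|^jg(s)^{j-1}}{2(j-1)(1-\alpha)}
\sum_{i=1}^{j-1}m_im_{j-i}\leqslant|\zeta_s|^jg(s)^{j-1}\,\frac{m_j'}j ,
\]
with $\gamma:=1/(1-\alpha)$. Hence $m_j\leqslant m_j'$. We apply (\ref{catalan})
with $j_0=2$ and $D=2\gamma$. As $\zeta_\infty=g(\infty)=1$, we obtain
$N_n(\infty)\leqslant n!\,(8\gamma)^n$.

\emph{The case $0\leqslant\re t<T$.} Now put $\alpha:=T/8\pi<3/4$. By
(\ref{upper}), $|\zeta_s|\leqslant g(s)^{-\alpha}$. Let $m_j$ be the supremum
over $s$ of $M_j(s)\,g(s)^{1-j(1-\alpha)}/j!$. Then $m_1\leqslant2$.

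For $j=2$, (\ref{pair}) follows from (\ref{ursell}) and from
$|e^w-1|\leqslant|w|\max(1,e^{\re w})$. Combining it with Lemma \ref{integrals}
and $g(s)\leqslant s$, we get
\[
M_2(s)\leqslant K|\zeta_s|^2\bigl(g(s)+s^{-1/2}g(s)^{3/2}\bigr)
\leqslant Kg(s)^{1-2\alpha}.
\]
Thus $m_2\leqslant K$.

For $j=3$, (\ref{three}) allows us to take $\chi_3(r,s)=K|\zeta_s/\zeta_r|$. The
denominator cancels against $M_1(r)=2|\zeta_r|$ in (\ref{rec}). Therefore
\[
N_3(s)\leqslant K|\zeta_s|\int_0^sg(r)^{1-2\alpha}g'(r)\,dr
\leqslant Kg(s)^{2-3\alpha}.
\]
Thus $m_3\leqslant K$ and $N_3(\infty)\leqslant K$.

For $j\geqslant4$, we take $\chi_j=1$, which is permitted by (\ref{pos}). Since
$j(1-\alpha)>1$, (\ref{rec}) gives
\begin{equation}\label{plus}
\frac{N_j(s)}{j!}\leqslant\frac{g(s)^{j(1-\alpha)-1}}{2(j(1-\alpha)-1)}
\sum_{i=1}^{j-1}m_im_{j-i}\leqslant g(s)^{j(1-\alpha)-1}\,\frac{m_j'}j ,
\end{equation}
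with $\gamma:=\max(1,2/(3-4\alpha))$. Hence $m_j\leqslant m_j'$, and
(\ref{catalan}) with $j_0=4$ proves (\ref{geom}) for $n\geqslant4$.

If $T<4\pi$, then $Ce^{TC}$ is integrable, and (\ref{pair}) yields (\ref{geom})
for $n=2$.
\end{proof}

If $T=2\pi$, then (\ref{plus}) holds for all $j\geqslant2$ with $\gamma=2$, and
we may take $D=4$. If $\delta=4\pi$, the first case also has $\gamma=2$ and
$D=4$. This gives the value $\lambda_0=1/8$ announced in Section 3.

\subsection{Proof of Theorems \ref{main} and \ref{activity} and Corollary
\ref{qed}}

The next lemma converts the shrinking of the domains $\mathcal D_n$ into
analyticity in a parabola. It holds for arbitrary $T,\delta>0$.

\begin{lemma}\label{borel}
Let $b_n(t)=\sum_Lb_{n,L}t^L$, $n\geqslant1$, extend analytically to
$\mathcal D_n$, with $|b_n|\leqslant B_n:=An^k\lambda_0^{-n}$ there. Let
$0<|\lambda|<\lambda_0$ and $\kappa:=\delta\log(\lambda_0/|\lambda|)$. Then
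$F:=\sum_n\lambda^nb_n$ satisfies $\mathcal B_{\kappa,T}$, with coefficients
$\sum_n\lambda^nb_{n,L}$. Moreover, for $\kappa'<\kappa$,
\begin{equation}\label{gevrey}
\sum_n|\lambda|^n|b_{n,L}|\leqslant K\,L!\,\kappa'^{-L}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa'<\kappa$ and $T'<T$. By the choice of $\kappa$,
\begin{equation}\label{sum}
\sum_nn\,|\lambda|^nB_n\,e^{n\kappa'/\delta}<\infty .
\end{equation}
If $t\in D^+_{T'}$, the segment $[0,t]$ is at distance at least
$\eta_n:=\min(T-T',\delta/n)$ from the boundary of $\mathcal D_n$. By the
formulas of Cauchy and Taylor,
\[
|b_{n,r}|\leqslant B_n\eta_n^{-r},\qquad
\Bigl|b_n(t)-\sum_{L<r}b_{n,L}t^L\Bigr|\leqslant B_n\eta_n^{-r}|t|^r .
\]
Since $x^r\leqslant r!\,e^x$ for $x\geqslant0$, we have
$\eta_n^{-r}\leqslant K\,r!\,\kappa'^{-r}e^{n\kappa'/\delta}$. With (\ref{sum}),
this gives (\ref{gevrey}) and the first condition of Definition \ref{defB}.

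The function $w\mapsto b_n(1/w)$ is analytic, also at infinity, outside the
union of the disks $|w|\leqslant1/T$ and $|w+n/2\delta|\leqslant n/2\delta$. For
any contour surrounding these disks,
\[
\hat b_n(\tau):=\sum_Lb_{n,L}\frac{\tau^L}{L!}
=\frac1{2\pi i}\oint b_n(1/w)\,e^{\tau w}\frac{dw}w .
\]
Shrink the contour to the boundary of their convex hull. This curve has length
at most $2\pi(1/T+n/\delta)$. On it, $|w|\geqslant1/T$ and
\[
\re(\tau w)\leqslant\max\Bigl(\frac{|\tau|}T,\ \frac n{2\delta}(|\tau|-\re\tau)\Bigr).
\]
Hence, for every $\tau\in\C$,
\begin{equation}\label{hat}
|\hat b_n(\tau)|\leqslant B_n\Bigl(1+\frac{nT}\delta\Bigr)
\exp\Bigl(\frac{|\tau|}T+\frac n\delta(\im\tau^{1/2})^2\Bigr).
\end{equation}
By (\ref{sum}), the series $\sum\lambda^n\hat b_n$ converges locally uniformly
on $P_\kappa$ and satisfies the second condition.

By (\ref{hat}), $\int_0^{+\infty}\hat b_n(\tau)e^{-\tau/t}d\tau/t$ is analytic
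on $\tilde D_T$. It equals $b_n(t)$ for small $t>0$, by termwise integration.
Hence it equals $b_n(t)$ on $\tilde D_T\subset\mathcal D_n$. Summing over $n$ by
dominated convergence, we obtain the third condition.
\end{proof}

We now prove Theorem \ref{main}. Let $0<t<T$ and
$Z(\psi):=\mathbb Ee^{\mathcal V(\psi)}$, with $\psi$ bounded. By the
Cameron-Martin formula,
\begin{equation}\label{cm}
t\log\mathbb E\,e^{\phi(f)/\beta+\mathcal V(0)}
=\frac12\langle f,C_\varepsilon*f\rangle+t\log Z(C_\varepsilon*f).
\end{equation}
We write the cosine as a sum of two exponentials and integrate over $\phi$:
\[
Z(\psi)=\sum_{n\geqslant0}\frac{(\lambda/2t)^n}{n!}\sum_\sigma\int_{\Lambda^n}
e^{i\sum_j\sigma_j(\theta+\psi(x_j))}\,
e^{-t\sum_{j<j'}\sigma_j\sigma_{j'}C_\varepsilon(x_j-x_{j'})}\,dx .
\]
This is an entire function of $\lambda$. Mayer's formula gives, as formal series
in $\lambda$,
\begin{equation}\label{mayer}
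t\log Z(\psi)=\sum_{n\geqslant1}\frac{(\lambda/2)^n}{n!}\sum_\sigma
\int_{\Lambda^n}u_\infty(\{1,\ldots,n\})\,
e^{i\sum_j\sigma_j(\theta+\psi(x_j))}\,dx .
\end{equation}
The term $n=2$ is finite because $\varepsilon>0$. By Proposition \ref{bound},
the series converges if $|\lambda|e^{\|\im\psi\|_\infty}<\lambda_0$, so
(\ref{mayer}) holds as an identity between functions.

Let $k\geqslant1$ and $\psi_l:=C_\varepsilon*f_l$. Differentiating (\ref{cm}) at
$f=0$ in the directions $f_1,\ldots,f_k$, we find
\begin{equation}\label{Geps}
G_k^{\varepsilon,\Lambda}(t)=\delta_{k,2}\langle f_1,\psi_2\rangle
+\sum_{n\geqslant1}\lambda^nb_n^{\varepsilon,\Lambda}(t),
\end{equation}
\[
b_n^{\varepsilon,\Lambda}(t):=\frac{2^{-n}}{n!}\sum_\sigma\int_{\Lambda^n}
u_\infty(\{1,\ldots,n\})\,e^{i\theta\sum_j\sigma_j}
\prod_{l=1}^k\Bigl(i\sum_j\sigma_j\psi_l(x_j)\Bigr)dx .
\]
The same formula holds for $k=0$, with $b_n^{\varepsilon,\Lambda}$ divided by
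$|\Lambda|$. These coefficients are entire in $t$. We claim that
\begin{equation}\label{unif}
|b_n^{\varepsilon,\Lambda}(t)|\leqslant An^k\lambda_0^{-n}\qquad(t\in\mathcal D_n),
\end{equation}
with $A$ independent of $\varepsilon$, $\Lambda$ and $n$.

For $k=0$ and $T<4\pi$, this is (\ref{geom}). Let $k\geqslant1$. Since
$\|C_\varepsilon\|_1\leqslant1$, the norms $\|\psi_l\|_\infty$, $\|\psi_1\|_1$
and $\|\nabla\psi_1\|_1$ are bounded by the same norms of $f_l$ and $f_1$. We
bound each factor with $l\geqslant2$ by $n\|f_l\|_\infty$. The integral of the
factor $l=1$ over the translations of the configuration is at most
$n\|f_1\|_1$. Then (\ref{unif}) follows from (\ref{geom}), or from (\ref{pair})
for two equal charges.

There remain two opposite charges, with $\re t\geqslant0$. In this case the
factor $l=1$ has modulus $|\psi_1(x_1)-\psi_1(x_2)|$. Its integral over
translations is at most $|x_1-x_2|\,\|\nabla f_1\|_1$, and we conclude by
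(\ref{pair}) and (\ref{dipole}).

Let us remove the cut-offs. Fix $n$ and $0<\eta<2/n^2$. If $|t|<2\pi\eta$, the
factor of a line in (\ref{ursell}) is bounded, uniformly in $\varepsilon$, by
\[
e^{|t|C(x)}-1\leqslant|t|\,C(x)e^{|t|C(x)}
\leqslant K(t,\eta)\,|t|\,e^{-|x|/2}(1+|x|^{-\eta}).
\]
Consider a connected simple graph with $E\leqslant n^2$ lines, and let $x_b$ be
the difference of the endpoints of the line $b$. Then
\[
\prod_b(1+|x_b|^{-\eta})\leqslant\sum_b(1+|x_b|^{-\eta})^E .
\]
In the term $b$, take as variables the lines of a spanning tree containing $b$.
Since $\eta E<2$, the product of our bounds is integrable over
$x_2,\ldots,x_n$. Moreover $|\psi_l|\leqslant C*|f_l|\in L^1\cap L^\infty$. By
dominated convergence, $b_n^{\varepsilon,\Lambda}(t)$ has a limit $b_n(t)$ for
small $|t|$, as $\varepsilon\to0$ and $\Lambda\uparrow\R^2$.

The same bounds allow us to expand the exponentials of (\ref{ursell}) in powers
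of $t$ in the limit. Since
\[
-\sigma_j\sigma_{j'}=(i\sigma_j)(i\sigma_{j'}),\qquad
\frac12\sum_{\sigma=\pm1}e^{i\theta\sigma}(i\sigma)^d=\cos^{(d)}(\theta),
\]
the Taylor coefficients of $b_n$ are the numbers (\ref{bnL}).

By (\ref{unif}) and Vitali's theorem, $b_n^{\varepsilon,\Lambda}$ converges on
the whole of $\mathcal D_n$ to an analytic function $b_n$, which also satisfies
(\ref{unif}). Hence we may pass to the limit in (\ref{Geps}) for $0<t<T$:
\[
G_k(t)=\delta_{k,2}\langle f_1,C*f_2\rangle+\sum_{n\geqslant1}\lambda^nb_n(t).
\]
Lemma \ref{borel} completes the proof of Theorem \ref{main}. Corollary \ref{qed}
is the case $t=4\pi<T<6\pi$.

To prove Theorem \ref{activity}, write
\[
\sum_n(zt)^nb_n(t)=\sum_n(zT_1)^n\,(t/T_1)^nb_n(t).
\]
On $\mathcal D_n\cap\{|t|<T_1\}$, the function $(t/T_1)^nb_n(t)$ is bounded by
$An^k\lambda_0^{-n}$. We apply Lemma \ref{borel} with $T_1$ and $zT_1$ in place
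of $T$ and $\lambda$. The Borel transform does not depend on $T_1$, and
$\kappa\to\infty$ as $T_1\to0$. It is therefore entire. \hfill$\Box$

\subsection{Proof of Theorem \ref{large}}

Since $\theta=0$, a graph contributes to (\ref{bnL}) only if all the $d_j$ are
even. As $\sum d_j=2(n-1+L)+k$, every contribution has the sign
\begin{equation}\label{sign}
(-1)^{n-1+L+k/2}.
\end{equation}
We may therefore bound $|b_{n,L}|$ from below by discarding graphs and
restricting the domain of integration.

\begin{lemma}\label{count}
For every even integer $\ell\geqslant2$ there is $q_\ell>0$ such that, with
$L=\ell n+1$,
\[
\liminf_{n\to\infty}\bigl(|b_{n,L}|/L!\bigr)^{1/L}\geqslant q_\ell .
\]
Moreover $q_\ell\sim e/(8\pi\ell)$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Let $n\geqslant3$. Call a multigraph even if all its degrees are even. The sum
of $\omega(\Gamma_0)$ over the even multigraphs $\Gamma_0$ with $\ell n$ lines,
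connected or not, is
\[
\frac{2^{-n}}{(\ell n)!}\sum_\sigma\Bigl(\sum_{i<j}\sigma_i\sigma_j\Bigr)^{\ell n}
\geqslant\frac{2^{-n}}{(\ell n)!}\binom n2^{\ell n}.
\]
The inequality holds because the exponent is even.

Let $\varpi$ be one of the $(n-1)!$ cyclic permutations of length $n$. Add to
$\Gamma_0$ the $n$ distinct lines $\{j,\varpi(j)\}$. We obtain a connected even
multigraph $\Gamma$ with $(\ell+1)n=n-1+L$ lines. In terms of the multiplicities
of $\Gamma$, we have $\omega(\Gamma_0)=\omega(\Gamma)\prod_jm_{j\varpi(j)}$.

For a given $\Gamma$, the sum of $\prod_jm_{j\varpi(j)}$ over all $\varpi$ is at
most the product of the degrees of $\Gamma$. By the inequality of the means,
this product is at most $(2\ell+2)^n$. Thus the connected even multigraphs with
$n-1+L$ lines satisfy
\[
\sum_\Gamma\omega(\Gamma)\geqslant
\frac{(n-1)!}{(4\ell+4)^n\,(\ell n)!}\binom n2^{\ell n}.
\]

In (\ref{bnL}), attach all the legs to the vertex $1$, and keep only the region
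where $|x_j-x_1|\leqslant e^{-\ell/2}$ for all $j$. Every line is then at least
$\xi_\ell$, the value of $C$ at distance $2e^{-\ell/2}$. Note that $\xi_\ell>0$
and $\xi_\ell=\ell/4\pi+O(1)$. Let $A_0:=\int\prod_l(C*f_l)\,dx>0$, or $A_0:=1$
if $k=0$. We get
\[
|b_{n,L}|\geqslant\frac{A_0\,(\pi e^{-\ell})^{n-1}\,\xi_\ell^{(\ell+1)n}}
{n\,(4\ell+4)^n\,(\ell n)!}\binom n2^{\ell n}.
\]
By Stirling's formula, the lemma holds with
\[
q_\ell:=\frac{e\,\xi_\ell}{2\ell^2}\Bigl(\frac{\pi\xi_\ell}{4\ell+4}\Bigr)^{1/\ell}.
\qedhere
\]
\end{proof}

Let $-\lambda_0<\lambda<0$. By (\ref{sign}), all the terms $\lambda^nb_{n,L}$
have the sign $(-1)^{L-1+k/2}$, which does not depend on $n$. Hence
$|a_L|\geqslant|\lambda|^n|b_{n,L}|$ for $L\geqslant1$, and Lemma \ref{count}
gives
\begin{equation}\label{rho}
1/\rho(\lambda)\geqslant|\lambda|^{1/\ell}q_\ell>0 .
\end{equation}
The coefficients of $\hat G_k(-\tau)$ have a constant sign for $L\geqslant1$. By
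Pringsheim's theorem, $-\rho(\lambda)$ is a singular point.

Choose $\ell$ even with $|\ell-\log(1/|\lambda|)|\leqslant1$. As
$\lambda\to0^-$, we have $|\lambda|^{1/\ell}\to1/e$, and (\ref{rho}) gives
\[
\rho(\lambda)\leqslant(8\pi+o(1))\log(1/|\lambda|).
\]
Conversely, the numbers $a_L$ do not depend on $\delta$. For every
$\delta<8\pi$, Theorem \ref{main} gives
$\rho(\lambda)\geqslant\delta\log(\lambda_0(T,\delta)/|\lambda|)$. This proves
the first assertion.

For the second, let $0<\lambda_1<\lambda_0$. By (\ref{gevrey}), the functions
$v_L(\lambda):=L^{-1}\log(|a_L|/L!)$, $L\geqslant1$, are subharmonic (or
identically $-\infty$) and uniformly bounded above on the complex disk
$|\lambda|<\lambda_1$. Suppose that $\rho=+\infty$ on a subset of
$]0,\lambda_1[$ of positive measure. By Egorov's theorem, $v_L\to-\infty$
uniformly on a compact set $X\subset\,]0,\lambda_1[$ of positive length. Such a
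set is not polar, so its harmonic measure in the disk minus $X$, seen from
$-\lambda_1/2$, is positive. By the two-constant theorem [Ra, Section 4.3],
$v_L(-\lambda_1/2)\to-\infty$. This contradicts (\ref{rho}).

Finally, let $z>0$. For $N\geqslant1$, the coefficient of $t^N$ in the series of
Theorem \ref{activity} is $\sum_{n+L=N}z^nb_{n,L}$. By (\ref{sign}), its terms
have the same sign. Take $N=3n+1$ and apply Lemma \ref{count} with $\ell=2$. For
some $c>0$ and all large $n$, this coefficient has modulus at least
$c^n(2n+1)!$. The series diverges for every $t\neq0$. \hfill$\Box$

\section{Appendix}

This section is heuristic, and nothing above depends on it. We explain the
constant $8\pi$ of Theorem \ref{large} in two ways.

In the gas of charges, a negative $t$ makes equal charges attract. A cluster of
$n$ equal charges with diameter $r$ has the weight $r^{-|t|n(n-1)/4\pi}$, and it
occupies a volume of order $r^{2(n-1)}$. It collapses at $t=-8\pi/n$, which is
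the limiting position of the left edge of $\mathcal D_n$. One then expects
$|b_{n,L}|\approx(n/8\pi)^L$. The maximum over $n$ of
$|\lambda|^n(n/8\pi)^L$ is about $L!\,(8\pi\log(1/|\lambda|))^{-L}$.

In terms of the field, Lipatov's method [Li] predicts a Borel singularity at
minus the action of an instanton. For $t<0$, $\lambda<0$ and $\theta=0$, the
instanton is a non-zero decaying solution of
\[
-\Delta\varphi+\varphi=|\lambda|\sinh\varphi .
\]
For small $|\lambda|$, it should concentrate like a solution of Liouville's
equation, on a core of radius $r\approx|\lambda|^{1/2}$. Outside this core,
$\varphi\approx8\pi C$. Its action is therefore close to
\[
\frac12(8\pi)^2\,\frac1{2\pi}\log\frac1r=8\pi\log\frac1{|\lambda|}.
\]
The radius $e^{-\ell/2}$ used in Lemma \ref{count} is the radius of this core.

\bigskip
REFERENCES
\medskip

[B-B] R. Bauerschmidt, T. Bodineau, Log-Sobolev inequality for the continuum
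sine-Gordon model, Comm. Pure Appl. Math. \textbf{74} (2021), 2064-2113.

[B-W] R. Bauerschmidt, C. Webb, The Coleman correspondence at the free fermion
point, J. Eur. Math. Soc. \textbf{26} (2024).

[Be] G. Benfatto, An iterated Mayer expansion for the Yukawa gas, J. Stat. Phys.
\textbf{41} (1985), 671-684.

[B-G-N] G. Benfatto, G. Gallavotti, F. Nicol\`o, On the massive sine-Gordon
equation in the first few regions of collapse, Comm. Math. Phys. \textbf{83}
(1982), 387-410.

[B-K] D. C. Brydges, T. Kennedy, Mayer expansions and the Hamilton-Jacobi
equation, J. Stat. Phys. \textbf{48} (1987), 19-49.

[C-J-S] S. Coleman, R. Jackiw, L. Susskind, Charge shielding and quark
confinement in the massive Schwinger model, Ann. of Phys. \textbf{93} (1975),
267-275.

[D-H] J. Dimock, T. R. Hurd, Sine-Gordon revisited, Ann. Henri Poincar\'e
\textbf{1} (2000), 499-541.

[Dy] F. J. Dyson, Divergence of perturbation theory in quantum electrodynamics,
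Phys. Rev. \textbf{85} (1952), 631-632.

[E-M-S] J.-P. Eckmann, J. Magnen, R. S\'en\'eor, Decay properties and Borel
summability for the Schwinger functions in $P(\Phi)_2$ theories, Comm. Math.
Phys. \textbf{39} (1975), 251-271.

[F-M-R-S] J. Feldman, J. Magnen, V. Rivasseau, R. S\'en\'eor, A renormalizable
field theory: the massive Gross-Neveu model in two dimensions, Comm. Math. Phys.
\textbf{103} (1986), 67-103.

[Fr] J. Fr\"ohlich, Classical and quantum statistical mechanics in one and two
dimensions: two-component Yukawa and Coulomb systems, Comm. Math. Phys.
\textbf{47} (1976), 233-268.

[F-S] J. Fr\"ohlich, E. Seiler, The massive Thirring-Schwinger model (QED$_2$):
convergence of perturbation theory and particle structure, Helv. Phys. Acta
\textbf{49} (1976), 889-924.

[G-M] M. Gubinelli, S.-J. Meyer, The FBSDE approach to sine-Gordon up to $6\pi$,
preprint (2024).

[Ha1] T. Harg\'e, Borel summation of the small time expansion of the heat
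kernel. The scalar potential case, preprint (2013).

[Ha2] T. Harg\'e, Borel summation of the semi-classical expansion of the
partition function associated to the Schr\"odinger equation, arXiv:1305.3738.

[Ja] A. Jaffe, Divergence of perturbation theory for bosons, Comm. Math. Phys.
\textbf{1} (1965), 127-149.

[Li] L. N. Lipatov, Divergence of the perturbation theory series and the
quasi-classical theory, Sov. Phys. JETP \textbf{45} (1977), 216-223.

[M-S] J. Magnen, R. S\'en\'eor, Phase space cell expansion and Borel summability
for the Euclidean $\varphi^4_3$ theory, Comm. Math. Phys. \textbf{56} (1977),
237-276.

[Ra] T. Ransford, Potential theory in the complex plane, Cambridge University
Press (1995).

[Re] P. Renouard, Analyticit\'e et sommabilit\'e de Borel des fonctions de
Schwinger du mod\`ele de Yukawa en dimension $d=2$, I and II, Ann. Inst. H.
Poincar\'e A \textbf{27} (1977) and \textbf{31} (1979).

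[So] A. D. Sokal, An improvement of Watson's theorem on Borel summability, J.
Math. Phys. \textbf{21} (1980), 261-263.

[Wa] W. Wagner, Borel-summability of the high temperature expansion for
classical continuous systems, Comm. Math. Phys. \textbf{82} (1981), 183-189.

\end{document}
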